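\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem,bm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\fdot}{{\,\cdot\,}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of weak existence for stochastic Volterra equations of convolution type}
\author{Claude}
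\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weak existence theorem of Abi Jaber, Cuchiero, Larsson and Pulido for stochastic convolution equations with jumps and continuous coefficients. We deliver the noise on a time grid, which makes the equation solvable by recursion, and take limits at dyadic times only. The single estimate needed is a stochastic form of Young's inequality. No compactness criterion in a path space, approximation of the characteristics, or stability theory for martingale problems is used. The proof also removes two hypotheses of the original theorem: the Sobolev--Slobodeckij regularity of the kernel, and the $p$th moment bound on the jumps.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{S_main}

The subject of this paper is the stochastic Volterra equation
\begin{equation}\label{eq_SVE}
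X_t = g_0(t) + \int_{[0,t)} K(t-s)\,dZ_s .
\end{equation}
The function $g_0$ and the matrix-valued kernel $K$ are deterministic, and the unknown process $X$ feeds back into the equation through the differential characteristics of the It\^o semimartingale $Z$. Rough volatility models have this form, with a singular kernel and a square-root coefficient \citep{EER19}. So do the intensities of Hawkes processes, where $Z$ is a counting process \citep{BM96}. One therefore wants an existence theorem that allows singular kernels, jumps, and coefficients that are merely continuous.

Under Lipschitz conditions, solutions can be found by iteration; see \citet{P85} and \citet{Z10}. Beyond that case, weak solutions were constructed by \citet{AJLP19} in the absence of jumps, and by \citet{CT20} and \citet{AJ21} for affine characteristics. The general result is Theorem~1.2 of \citet{ACLP21}. Its proof has four parts. It bounds Sobolev--Slobodeckij norms of solutions, replaces \eqref{eq_SVE} by an equivalent martingale problem, shows that this problem is stable under weak convergence in the product of $L^p_{\rm loc}$ and the Skorokhod space, and approximates each of the three characteristics by jumps of finite activity. Later work has treated non-convolution kernels \citep{PS23,AAS25}, non-degenerate noise \citep{H23}, and distribution-dependent coefficients \citep{BP26}. We know of no other proof of the theorem for general jumps.

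Here we prove the theorem directly. The argument rests on three observations.
\begin{itemize}
\itemsep0em
\item If the noise is delivered only at the points of a time grid, then \eqref{eq_SVE} can be solved by recursion, with no smoothing of $g_0$, $K$, or the characteristics.
\item Riemann sums approximate the stochastic convolution uniformly in the driver, because translation is continuous in $L^2$. It is therefore enough that the drivers converge at dyadic times.
\item The martingales that identify the characteristics are bounded in $L^2$. They pass to the limit without being stopped.
\end{itemize}

We use the solution concept of \citet{ACLP21}. Fix $d,k\in\N$ and $p\in[2,\infty)$, and write $|\fdot|$ for the Euclidean norm of a vector or matrix. The data are:
\begin{enumerate}[label={\rm(D\arabic*)}]
\itemsep0em
\item\label{D1} a Borel function $g_0\in L^p_{\rm loc}(\R_+,\R^d)$;
\item\label{D2} a Borel function $K\in L^p_{\rm loc}(\R_+,\R^{d\times k})$;
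\item\label{D3} for each $x\in\R^d$, depending measurably on $x$, a vector $b(x)\in\R^k$, a symmetric positive semidefinite $k\times k$ matrix $a(x)$, and a measure $\nu(x,d\zeta)$ on $\R^k$ with finite second moment and no mass at the origin.
\end{enumerate}
Since second moments are finite, we take characteristics relative to $\chi(\zeta)=\zeta$.

\begin{definition}\label{D_sol}
A {\em weak $L^p$ solution} of \eqref{eq_SVE} is a pair $(X,Z)$ on some filtered probability space such that $X$ is predictable with paths in $L^p_{\rm loc}(\R_+,\R^d)$, $Z$ is an $\R^k$-valued It\^o semimartingale with $Z_0=0$ and differential characteristics $b(X)$, $a(X)$, $\nu(X,d\zeta)$, and \eqref{eq_SVE} holds $\P\otimes dt$-a.e.
\end{definition}

\begin{theorem}\label{T_main}
Let the data be as in \ref{D1}--\ref{D3}. Suppose that $b$ and $a$ are continuous, that the finite measure $|\zeta|^2\nu(x,d\zeta)$ is weakly continuous in $x$, and that for some constant $c_{\rm LG}$,
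\begin{equation}\label{eq_LG}
|b(x)|^2+|a(x)|+\int_{\R^k}|\zeta|^2\nu(x,d\zeta)\le c_{\rm LG}(1+|x|^2),\quad x\in\R^d.
\end{equation}
Then \eqref{eq_SVE} has a weak $L^p$ solution.
\end{theorem}

This contains \citet[Theorem~1.2]{ACLP21}, which has the same conclusion and two further hypotheses. The first is that $(\int|\zeta|^p\nu(x,d\zeta))^{2/p}$ also obeys the bound in \eqref{eq_LG}. The second is that, for some $\eta\in(0,1)$,
\begin{equation}\label{eq_Sob}
\int_0^T\frac{|K(t)|^p}{t^{\eta p}}\,dt+\int_0^T\!\!\int_0^T\frac{|K(t)-K(s)|^p}{|t-s|^{1+\eta p}}\,ds\,dt
\quad\text{is locally bounded in $T$.}
\end{equation}
Their stability, uniqueness and path regularity theorems are separate results, which we neither use nor reprove.

\begin{example}
Let $d=k=1$.
\begin{enumerate}[label={\rm(\roman*)}]
\itemsep0em
\item The kernel $K(t)=t^{-1/2}/\log(e+1/t)$ lies in $L^2_{\rm loc}$, so Theorem~\ref{T_main} applies with $p=2$. It violates \eqref{eq_Sob} for all $p\ge2$ and $\eta>0$.
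\item Let $2<\alpha\le p$ and $\nu(x,d\zeta)=(1+|x|)\zeta^{-1-\alpha}\bm1_{\zeta>1}d\zeta$. The jumps have no $p$th moment, yet this $\nu$ is admissible in Theorem~\ref{T_main}, and the solution has paths in $L^p_{\rm loc}$.
\end{enumerate}
\end{example}

We now describe the two ingredients of the proof. From here on, horizons $T$ are positive integers, convolution kernels are set to zero on $(-\infty,0]$, and $K*dZ$ denotes the integral in \eqref{eq_SVE}. Stochastic integrals that depend on a parameter $t$ are taken jointly measurable in $(\omega,t)$; see \citet[Theorem~IV.63 and its corollary]{P05}. For a measurable process $Y$, and a semimartingale $Z$ with $Z_0=0$, put
\[
\|Y\|_{p,T}=\Big(\E\int_0^T|Y_t|^pdt\Big)^{1/p},\qquad
\|Z\|_{\Hcal^p_T}=\inf\Big\{\|\Var(B)_T\|_{L^p(\P)}+\|[M]_T^{1/2}\|_{L^p(\P)}\Big\}.
\]
The infimum is over decompositions $Z=B+M$ into an adapted c\`adl\`ag process $B$ of finite variation and a local martingale $M$, both null at zero. Here $\Var(B)$ is the total variation of $B$, and $[M]=\sum_i[M^i]$.

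The first ingredient is a stochastic form of Young's inequality, proved in Section~\ref{S_Young}.

\begin{theorem}\label{T_Young}
Let $G\colon[0,T]^2\to\R^{d\times k}$ be Borel with $\gamma=\sup_{s\le T}\|G(\fdot,s)\|_{L^p(0,T)}<\infty$, and let $\|Z\|_{\Hcal^p_T}<\infty$. Then $\int_0^TG(t,s)dZ_s$ exists for almost every $t\le T$, and
\[
\Big\|\int_0^TG(\fdot,s)\,dZ_s\Big\|_{p,T}\le C\gamma\,\|Z\|_{\Hcal^p_T},
\]
where $C$ depends only on $p,d,k$.
\end{theorem}

For $G(t,s)=K(t-s)$ we have $\gamma=\|K\|_{L^p(0,T)}$, so the theorem bounds $K*dZ$. It also controls the error of the Riemann sums
\[
S^K_m(Z)_t=\sum_{j\ge1}K(t-j2^{-m})\big(Z_{j2^{-m}}-Z_{(j-1)2^{-m}}\big),
\]
which involve $Z$ only on the set $\D$ of nonnegative dyadic rationals.

\begin{corollary}\label{C_Riemann}
For every $K\in L^2_{\rm loc}$ and every $T$ there are numbers $\varepsilon_m\to0$ such that
\[
\|K*dZ-S^K_m(Z)\|_{2,T}\le\varepsilon_m\|Z\|_{\Hcal^2_T}
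\]
for all $m$ and all semimartingales $Z$ with $\|Z\|_{\Hcal^2_T}<\infty$.
\end{corollary}

\begin{proof}
Let $\lceil s\rceil_m=2^{-m}\lceil2^ms\rceil$. For $t\le T$ we have $S^K_m(Z)_t=\int_0^TK(t-\lceil s\rceil_m)dZ_s$. Apply Theorem~\ref{T_Young} with $p=2$ and $G(t,s)=K(t-s)-K(t-\lceil s\rceil_m)$. This gives the bound with
\[
\varepsilon_m=C\sup_{0\le\delta\le2^{-m}}\|K-K(\fdot-\delta)\|_{L^2(0,T)},
\]
which tends to zero by continuity of translation in $L^2$.
\end{proof}

The second ingredient is a discrete scheme. It is defined through the L\'evy exponent
\[
\psi_u(x)=\ii u^\top b(x)-\frac12u^\top a(x)u+\int_{\R^k}\big(e^{\ii u^\top\zeta}-1-\ii u^\top\zeta\big)\nu(x,d\zeta),\quad u\in\R^k.
\]
We accumulate the characteristics over each time step and release the corresponding noise as a single jump at the end of the step. The following result is proved in Section~\ref{S_scheme}.

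\begin{theorem}\label{T_scheme}
Assume the hypotheses of Theorem~\ref{T_main}. For $n\in\N$, write $h=2^{-n}$ and $I_j=((j-1)h,jh]$. There are $\R^k$-valued random variables $\xi_1,\xi_2,\ldots$, depending on $n$, such that the processes
\begin{equation}\label{eq_scheme}
Z^n_t=\sum_{j\colon jh\le t}\xi_j,\qquad X^n_t=g_0(t)+(K*dZ^n)_t=g_0(t)+\sum_{j\colon jh<t}K(t-jh)\xi_j
\end{equation}
satisfy
\begin{equation}\label{eq_cf}
\E\big[e^{\ii u^\top\xi_j}\mid\xi_1,\ldots,\xi_{j-1}\big]=\exp\Big(\int_{I_j}\psi_u(X^n_s)\,ds\Big),\quad u\in\R^k,\ j\ge1.
\end{equation}
Moreover, with each $Z^n$ considered in its own filtration, we have for every $T$
\begin{equation}\label{eq_apriori}
\sup_n\Big(\|Z^n\|_{\Hcal^2_T}+\sum_{j\colon jh\le T}\E|\xi_j|^2\Big)<\infty.
\end{equation}
\end{theorem}

In Section~\ref{S_existence} we let $Z^n$ converge on $\D$ along a subsequence. Corollary~\ref{C_Riemann} then forces $X^n$ to converge as well, and \eqref{eq_cf} identifies the characteristics of the limit. All of this takes place in $L^2$. The exponent $p$ enters only at the end, where the $L^p$ integrability of the paths is read off from that of $K$ and $g_0$.

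Several of these ideas have precedents. Delaying an equation so that it can be solved by recursion is Tonelli's classical device, and constructing weak solutions from finite-dimensional limits of a discrete scheme goes back to \citet{S65}. Markov chains with infinitely divisible increments were used by \citet{BS09} to approximate Feller processes. Among Volterra schemes, the closest to \eqref{eq_scheme} is that of \citet{AAS25}. They too let a (continuous) kernel act on increments placed at grid points, and they obtain each increment by solving a Brownian SDE. \citet{AA25} use inverse Gaussian increments for square-root equations. The exponential weight in Section~\ref{S_scheme} is the device of \citet{B56}. Theorem~\ref{T_Young} is a standard type of bound for $L^p$-valued stochastic integrals, and \citet[Lemma~A.3]{ACLP21} use Young's inequality in a similar way to show that $K*dZ$ exists. The idea of viewing $X$ as a random element of a Lebesgue space is also taken from that paper.

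The appendix contains two elementary continuity lemmas and the statements of three textbook results that we quote.

\section{Young's inequality for stochastic integrals}\label{S_Young}

\begin{proof}[Proof of Theorem~\ref{T_Young}]
Let $\mu$ be a finite measure on $[0,T]$ with total mass $|\mu|>0$, and let $r\in\{1,2\}$. By Jensen's inequality and Tonelli's theorem,
\[
\int_0^T\Big(\int|G(t,s)|^r\mu(ds)\Big)^{p/r}dt
\le|\mu|^{p/r-1}\int\!\!\int_0^T|G(t,s)|^p\,dt\,\mu(ds)\le\gamma^p|\mu|^{p/r}.
\]
The resulting bound is trivial for $\mu=0$. Take a decomposition $Z=B+M$ with $\Var(B)_T$ and $[M]_T^{1/2}$ in $L^p(\P)$. Apply the bound pathwise, with $r=1$, $\mu=d\Var(B)$ and with $r=2$, $\mu=d[M]$. Taking expectations gives
\begin{align*}
\int_0^T\E\Big[\Big(\int_0^T|G(t,s)|\,d\Var(B)_s\Big)^p\Big]dt&\le\gamma^p\,\E\big[\Var(B)_T^p\big],\\
\int_0^T\E\Big[\Big(\int_0^T|G(t,s)|^2\,d[M]_s\Big)^{p/2}\Big]dt&\le\gamma^p\,\E\big[[M]_T^{p/2}\big].
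\end{align*}
For almost every $t$ both expectations on the left are finite, so $G(t,\fdot)$ is integrable with respect to $B$ and $M$. The first expectation dominates $\E|\int_0^TG(t,s)dB_s|^p$. By the Burkholder--Davis--Gundy inequality, a constant multiple of the second dominates $\E|\int_0^TG(t,s)dM_s|^p$. Now use the triangle inequality and take the infimum over decompositions.
\end{proof}

The next lemma is the only place where we need Theorem~\ref{T_Young} with $p>2$.

\begin{lemma}\label{L_paths}
If $K\in L^p_{\rm loc}$ and $\|Z\|_{\Hcal^2_T}<\infty$, then $K*dZ\in L^p(0,T)$ almost surely.
\end{lemma}

\begin{proof}
The process $K*dZ$ exists by Theorem~\ref{T_Young} with exponent $2$. Like any semimartingale, $Z$ has a decomposition $B+M$ with $|\Delta M|\le1$; see \citet[Proposition~I.4.17]{JS03}. For $R\in\N$ let
\[
\tau=\inf\{t\colon\Var(B)_t+[M]_t>R\},\qquad \widehat Z=B^{\tau-}+M^\tau,
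\]
so that $B$ is stopped strictly before $\tau$ and $M$ is stopped at $\tau$. Then $\Var(B^{\tau-})\le R$ and $[M^\tau]\le R+1$. Hence $\|\widehat Z\|_{\Hcal^p_T}<\infty$, and $K*d\widehat Z\in L^p(0,T)$ almost surely by Theorem~\ref{T_Young}. Since $Z$ and $\widehat Z$ agree before $\tau$, so do their stochastic integrals. Thus $K*dZ=K*d\widehat Z$ almost everywhere on $\{\tau>T\}\times[0,T]$. Finally, $\P(\tau>T)\to1$ as $R\to\infty$.
\end{proof}

\section{Discrete scheme and a priori estimate}\label{S_scheme}

We turn to Theorem~\ref{T_scheme}. Put $v(x)=\tr a(x)+\int|\zeta|^2\nu(x,d\zeta)$. By \eqref{eq_LG} there is a constant $c$ such that
\begin{equation}\label{eq_growth}
|b(x)|^2+v(x)\le c(1+|x|^2).
\end{equation}
By Lemma~\ref{L_psi}, each $\psi_u$ is continuous and of at most quadratic growth.

\begin{proof}[Construction of the scheme]
For $\bm x\in L^2(I_j,\R^d)$, the integrals of $b(\bm x(s))$, $a(\bm x(s))$ and $\nu(\bm x(s),\fdot)$ over $s\in I_j$ form a L\'evy triplet with finite second moment. By Lemma~\ref{L_LK} there is a law $\pi_j(\bm x)$ on $\R^k$ with characteristic function $u\mapsto\exp(\int_{I_j}\psi_u(\bm x(s))ds)$. For each $u$ this expression is continuous in $\bm x$, by Lemma~\ref{L_cont}. L\'evy's continuity theorem shows that $\bm x\mapsto\pi_j(\bm x)$ is weakly continuous, so $\pi_j$ is a probability kernel.

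The restriction of $X^n$ to $I_j$, as given by \eqref{eq_scheme}, involves only $\xi_1,\ldots,\xi_{j-1}$. It is an affine function of these variables with values in $L^2(I_j,\R^d)$. We can therefore draw the $\xi_j$ successively, giving $\xi_j$ the conditional law $\pi_j(X^n|_{I_j})$ (Ionescu-Tulcea). This yields \eqref{eq_cf}.
\end{proof}

\begin{proof}[Proof of \eqref{eq_apriori}]
By Lemma~\ref{L_LK}, the conditional law of $\xi_j$ has mean $\beta_j=\int_{I_j}b(X^n_s)ds$, and its covariance matrix has trace $\int_{I_j}v(X^n_s)ds$. Since $h\le1$, the Cauchy--Schwarz inequality and \eqref{eq_growth} give
\begin{equation}\label{eq_xi}
\E|\xi_j|^2\le c\,\E\int_{I_j}(1+|X^n_s|^2)\,ds.
\end{equation}
By \eqref{eq_scheme}, the right-hand side is finite if $\xi_1,\ldots,\xi_{j-1}$ are square integrable. By induction, all the $\xi_j$ are square integrable, and for every $\lambda\ge0$,
\[
y_\lambda=\E\int_0^Te^{-2\lambda s}(1+|X^n_s|^2)\,ds<\infty.
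\]

Let $Z^{n,\lambda}_t=\sum_{jh\le t}e^{-\lambda jh}\xi_j$. Writing $\xi_j=\beta_j+(\xi_j-\beta_j)$ splits this process into a finite variation part and a martingale. Since $e^{-\lambda jh}\le e^{-\lambda s}$ for $s\in I_j$, and $T\ge1$, we get
\begin{equation}\label{eq_Zlambda}
\|Z^{n,\lambda}\|^2_{\Hcal^2_T}\le2\,\E\Big[\Big(\int_0^Te^{-\lambda s}|b(X^n_s)|\,ds\Big)^2+\int_0^Te^{-2\lambda s}v(X^n_s)\,ds\Big]\le2cT\,y_\lambda.
\end{equation}
With $K_\lambda(t)=e^{-\lambda t}K(t)$ we have $e^{-\lambda t}X^n_t=e^{-\lambda t}g_0(t)+(K_\lambda*dZ^{n,\lambda})_t$. Theorem~\ref{T_Young} and \eqref{eq_Zlambda} therefore give
\[
y_\lambda\le T+2\|g_0\|^2_{L^2(0,T)}+4cTC^2\|K_\lambda\|^2_{L^2(0,T)}\,y_\lambda.
\]
By dominated convergence we can choose $\lambda$, independently of $n$, so that the coefficient of $y_\lambda$ on the right is at most $1/2$. Then
\[
y_0\le e^{2\lambda T}y_\lambda\le2e^{2\lambda T}\big(T+2\|g_0\|^2_{L^2(0,T)}\big)
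\]
for all $n$. Now \eqref{eq_apriori} follows from \eqref{eq_xi} and from \eqref{eq_Zlambda} with $\lambda=0$.
\end{proof}

\section{Existence of weak \texorpdfstring{$L^p$}{Lp} solutions}\label{S_existence}

Let $(X^n,Z^n)$ be as in Theorem~\ref{T_scheme}. By \eqref{eq_apriori}, $\sup_n\E|Z^n_q|^2<\infty$ for each $q\in\D$. The laws of $(Z^n_q)_{q\in\D}$ are thus tight on the countable product $(\R^k)^{\D}$. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and assume that, on a single complete probability space,
\[
Z^n_q\to Z_q\quad\text{almost surely, for every $q\in\D$.}
\]
The pair $(X^n,Z^n)$ is a function of $(Z^n_q)_{q\in\D}$, so Theorem~\ref{T_scheme} remains true on the new space. We have $Z_0=0$, and each $Z_q$ is square integrable by Fatou's lemma. For $t\ge0$, let $\Gcal_t$ be generated by the null sets and the variables $Z_q$ with $q\in\D$, $q\le t$.

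For the moment $Z$ is defined only on $\D$. This is enough to form its Riemann sums, and through them its convolutions.

\begin{lemma}\label{L_conv}
Let $L\in L^2_{\rm loc}$ be a matrix-valued kernel with $k$ columns. There is a $(\Gcal_t)$-predictable process $Y^L$ such that, for every $T$, we have $\|Y^L\|_{2,T}<\infty$ and
\[
\|S^L_m(Z)-Y^L\|_{2,T}\to0,\qquad \|L*dZ^n-Y^L\|_{L^2(0,T)}\to0\ \text{ in probability}.
\]
\end{lemma}

\begin{proof}
Fix $T$ and write $S_m=S^L_m$. Corollary~\ref{C_Riemann} and \eqref{eq_apriori} give numbers $\delta_m\to0$ with
\begin{equation}\label{eq_unif}
\sup_n\|L*dZ^n-S_m(Z^n)\|_{2,T}\le\delta_m.
\end{equation}
On $[0,T]$, the sum $S_m(Z^n)$ has finitely many terms, each a fixed $L^2$ function times a dyadic increment of $Z^n$. Hence
\begin{equation}\label{eq_Sm}
S_m(Z^n)\to S_m(Z)\quad\text{in $L^2(0,T)$ as $n\to\infty$, almost surely.}
\end{equation}
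Fatou's lemma and \eqref{eq_unif} yield $\|S_l(Z)-S_m(Z)\|_{2,T}\le\delta_l+\delta_m$. Each $S_m(Z)$ has finite norm, and it is predictable because $L$ vanishes on $(-\infty,0]$. By completeness, there is a predictable $Y^L$ with $\|S_m(Z)-Y^L\|_{2,T}\le\delta_m$ for all $m$. The limits for different $T$ are consistent, so they define one process on $\R_+$. Combining the last bound with \eqref{eq_unif} and \eqref{eq_Sm} gives
\[
\limsup_{n\to\infty}\E\big[1\wedge\|L*dZ^n-Y^L\|_{L^2(0,T)}\big]\le2\delta_m,
\]
and we let $m\to\infty$.
\end{proof}

We apply the lemma to $K$, and to the kernel $J$ that equals the $k\times k$ identity matrix on $(0,\infty)$. Note that $(J*dZ^n)_t=Z^n_{t-}$. Put $X=g_0+Y^K$ and $Y=Y^J$. Along a further subsequence, almost surely,
\begin{equation}\label{eq_XY}
(X^n,Z^n_-)\to(X,Y)\quad\text{in $L^2(0,T)$ for every $T$.}
\end{equation}

\begin{lemma}\label{L_mart}
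For every $u\in\R^k$, the processes
\[
M_q=Z_q-\int_0^qb(X_s)\,ds,\qquad N^u_q=e^{\ii u^\top Z_q}-\int_0^qe^{\ii u^\top Y_s}\psi_u(X_s)\,ds,\qquad q\in\D,
\]
are square integrable martingales with respect to $(\Gcal_q)_{q\in\D}$.
\end{lemma}

\begin{proof}
For a Lipschitz function $f$ on $\R^k$ and a grid point $q$, let
\[
U^n_q=f(Z^n_q)-\sum_{j\colon jh\le q}\E\big[f(Z^n_{jh})-f(Z^n_{(j-1)h})\mid\xi_1,\ldots,\xi_{j-1}\big].
\]
This is a martingale on the grid. Its increments are orthogonal, and each is a conditionally centered increment of $f(Z^n)$. Therefore
\begin{equation}\label{eq_L2}
\E|U^n_q-f(0)|^2\le\operatorname{Lip}(f)^2\sum_{j\colon jh\le q}\E|\xi_j|^2,
\end{equation}
which is bounded in $n$ by \eqref{eq_apriori}. Any given $q\in\D$ is a grid point for all large $n$.

Take first $f(z)=z$. Then $U^n_q=Z^n_q-\int_0^qb(X^n_s)ds$, which tends to $M_q$ almost surely by \eqref{eq_XY} and Lemma~\ref{L_cont}. Take next $f(z)=e^{\ii u^\top z}$. By \eqref{eq_cf},
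\[
U^n_q=e^{\ii u^\top Z^n_q}-\sum_{j\colon jh\le q}e^{\ii u^\top Z^n_{(j-1)h}}(e^{w_j}-1),\qquad w_j=\int_{I_j}\psi_u(X^n_s)\,ds.
\]
Almost surely, $\psi_u(X^n)$ converges in $L^1(0,q)$ by Lemma~\ref{L_cont}, so it is uniformly integrable on $[0,q]$. Hence $\max_j|w_j|\to0$, while $\sum_j|w_j|$ stays bounded. Since $\operatorname{Re}w_j\le0$, we have $|e^{w_j}-1-w_j|\le|w_j|^2/2$. Replacing $e^{w_j}-1$ by $w_j$ thus changes the sum by a quantity that tends to zero. After this replacement the sum equals $\int_0^qe^{\ii u^\top Z^n_{s-}}\psi_u(X^n_s)ds$. By \eqref{eq_XY} and Lemma~\ref{L_cont} we conclude that $U^n_q\to N^u_q$ almost surely.

Let $U$ denote the limit in either case. It is adapted, and \eqref{eq_L2} shows that $U_q$ is square integrable and that $U^n_q\to U_q$ in $L^1(\P)$. Let $r<q$ be dyadic, and let $H$ be a bounded continuous function of finitely many coordinates with dyadic indices at most $r$. Then
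\[
\E[H(Z)(U_q-U_r)]=\lim_{n\to\infty}\E[H(Z^n)(U^n_q-U^n_r)]=0.
\]
A monotone class argument gives $\E[U_q\mid\Gcal_r]=U_r$.
\end{proof}

It remains to extend $Z$ to all times and to check Definition~\ref{D_sol}.

\begin{proof}[Proof of Theorem~\ref{T_main}]
We use the filtration $(\Gcal_{t+})_{t\ge0}$. By Lemma~\ref{L_Doob} applied to $M$, the right limits $Z_{t+}$ along $\D$ exist and form an adapted c\`adl\`ag process. For dyadic $r<q$, the identity $\E[e^{-\ii u^\top Z_r}(N^u_q-N^u_r)]=0$ gives
\[
\big|\E[e^{\ii u^\top(Z_q-Z_r)}]-1\big|\le\E\int_r^q|\psi_u(X_s)|\,ds.
\]
The right-hand side tends to zero as $q\downarrow r$, because $\|X\|_{2,T}<\infty$ for all $T$. So $Z_{r+}-Z_r$ has characteristic function $1$, that is, $Z_{r+}=Z_r$ almost surely. The c\`adl\`ag process thus extends $Z$, and we denote it by $Z$ as well. Since $S^J_m(Z)_t=Z_{\lceil t\rceil_m-2^{-m}}\to Z_{t-}$ for every $t>0$, Lemma~\ref{L_conv} shows that $Y=Z_-$ $\P\otimes dt$-a.e.

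By Lemma~\ref{L_Doob}, the right limits of $M$ and $N^u$ are martingales. These are the processes
\[
M_t=Z_t-\int_0^tb(X_s)\,ds,\qquad N^u_t=e^{\ii u^\top Z_t}-\int_0^te^{\ii u^\top Z_{s-}}\psi_u(X_s)\,ds,\qquad t\ge0.
\]
By Lemma~\ref{L_char}, $Z$ is an It\^o semimartingale with differential characteristics $b(X)$, $a(X)$, $\nu(X,d\zeta)$.

We have $\E[M]_T=\E|M_T|^2<\infty$ and $\|b(X)\|_{2,T}<\infty$, so $\|Z\|_{\Hcal^2_T}<\infty$ for every $T$. Corollary~\ref{C_Riemann} therefore applies to $Z$ and gives $S^K_m(Z)\to K*dZ$ in the norm $\|\fdot\|_{2,T}$. By Lemma~\ref{L_conv}, the same sums converge to $Y^K=X-g_0$. Hence \eqref{eq_SVE} holds $\P\otimes dt$-a.e.

Finally, $g_0\in L^p_{\rm loc}$, so Lemma~\ref{L_paths} shows that almost all paths of $X$ lie in $L^p_{\rm loc}$. We set $X=0$ on the exceptional null set, which belongs to $\Gcal_0$. Then $(X,Z)$ is a weak $L^p$ solution.
\end{proof}

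\appendix

\section{Auxiliary results}

\begin{lemma}\label{L_cont}
Let $F$ be a continuous function on a Euclidean space with $|F(x)|\le c_F(1+|x|^2)$, and let $I$ be a bounded interval. If $\bm x_n\to\bm x$ in $L^2(I)$, then $F(\bm x_n)\to F(\bm x)$ in $L^1(I)$.
\end{lemma}

\begin{proof}
We have $F(\bm x_n)\to F(\bm x)$ in measure. The functions $|\bm x_n|^2$ converge in $L^1(I)$, so they are uniformly integrable, and hence so are the $F(\bm x_n)$. Apply Vitali's theorem.
\end{proof}

\begin{lemma}\label{L_psi}
Under the hypotheses of Theorem~\ref{T_main}, each $\psi_u$ is continuous, has nonpositive real part, and satisfies $|\psi_u(x)|\le c_u(1+|x|^2)$ for some constant $c_u$.
\end{lemma}

\begin{proof}
Let $\phi(\zeta)=(e^{\ii u^\top\zeta}-1-\ii u^\top\zeta)/|\zeta|^2$ for $\zeta\ne0$, and $\phi(0)=0$. Then $\operatorname{Re}\phi\le0$ and $|\phi|\le|u|^2/2$. The integral term of $\psi_u(x)$ is $\int\phi(\zeta)|\zeta|^2\nu(x,d\zeta)$, which gives the sign and, with \eqref{eq_LG}, the bound. The bounded function $\phi$ is continuous except at the origin, which none of the measures $|\zeta|^2\nu(x,d\zeta)$ charges. Weak continuity of these measures thus implies continuity of the integral.
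\end{proof}

The remaining three results are quoted. The first is the L\'evy--Khintchine theorem, with the formulas for the first two moments; see \citet[Theorem~8.1 and Example~25.12]{S99}.

\begin{lemma}\label{L_LK}
Let $\beta\in\R^k$, let $A$ be symmetric positive semidefinite, and let $\rho$ be a measure on $\R^k\setminus\{0\}$ with finite second moment. Then
\[
u\mapsto\exp\Big(\ii u^\top\beta-\frac12u^\top Au+\int(e^{\ii u^\top\zeta}-1-\ii u^\top\zeta)\rho(d\zeta)\Big)
\]
is the characteristic function of a law with mean $\beta$ and covariance $A+\int\zeta\zeta^\top\rho(d\zeta)$.
\end{lemma}

The second is Doob's regularization theorem; see \citet[Lemma~3.16 and Theorem~3.17]{LG16}, applied to the martingale $t\mapsto\E[U_q\mid\Gcal_t]$, where $q\ge t$ is dyadic.

\begin{lemma}\label{L_Doob}
Let $(\Gcal_t)_{t\ge0}$ be a complete filtration and $(U_q,\Gcal_q)_{q\in\D}$ a martingale. Almost surely, the right limits $U_{t+}$ along $\D$ exist for all $t\ge0$. They form a c\`adl\`ag martingale with respect to $(\Gcal_{t+})_{t\ge0}$.
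\end{lemma}

The third is the description of characteristics by exponentials in \citet[Theorem~II.2.42, (b)$\Rightarrow$(a)]{JS03}. Under \eqref{eq_LG}, passing from a bounded truncation function to $\chi(\zeta)=\zeta$ changes the drift but not the exponent $\psi_u$, and the result reads as follows.

\begin{lemma}\label{L_char}
Assume \ref{D3} and \eqref{eq_LG}. Let $Z$ be an adapted c\`adl\`ag process in $\R^k$, and let $X$ be any predictable process in $\R^d$ with almost all paths in $L^2_{\rm loc}$. If
\[
e^{\ii u^\top Z_t}-\int_0^te^{\ii u^\top Z_{s-}}\psi_u(X_s)\,ds,\quad t\ge0,
\]
is a local martingale for every $u\in\R^k$, then $Z$ is a semimartingale with differential characteristics $b(X)$, $a(X)$, $\nu(X,d\zeta)$.
\end{lemma}

\begin{thebibliography}{99}
\small

\bibitem[Abi~Jaber(2021)]{AJ21}
E.~Abi~Jaber. Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels. \emph{Bernoulli}, 27(3):1583--1615, 2021.

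\bibitem[Abi~Jaber and Attal(2025)]{AA25}
E.~Abi~Jaber and E.~Attal. Simulating integrated Volterra square-root processes and Volterra Heston models via Inverse Gaussian. arXiv:2504.19885, 2025.

\bibitem[Abi~Jaber et~al.(2019)]{AJLP19}
E.~Abi~Jaber, M.~Larsson, and S.~Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.}, 29(5):3155--3200, 2019.

\bibitem[Abi~Jaber et~al.(2021)]{ACLP21}
E.~Abi~Jaber, C.~Cuchiero, M.~Larsson, and S.~Pulido. A weak solution theory for stochastic Volterra equations of convolution type. \emph{Ann. Appl. Probab.}, 31(6):2924--2952, 2021. arXiv:1909.01166.

\bibitem[Abi~Jaber et~al.(2025)]{AAS25}
E.~Abi~Jaber, A.~Alfonsi, and G.~Szulda. Weak solutions of stochastic Volterra equations in convex domains with general kernels. arXiv:2506.04911, 2025.

\bibitem[Bergerhausen and Pr\"omel(2026)]{BP26}
M.~Bergerhausen and D.~J. Pr\"omel. Weak solutions to distribution-dependent stochastic Volterra equations. arXiv:2604.24390, 2026.

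\bibitem[Bielecki(1956)]{B56}
A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem[B\"ottcher and Schilling(2009)]{BS09}
B.~B\"ottcher and R.~L. Schilling. Approximation of Feller processes by Markov chains with L\'evy increments. \emph{Stoch. Dyn.}, 9(1):71--80, 2009.

\bibitem[Br\'emaud and Massouli\'e(1996)]{BM96}
P.~Br\'emaud and L.~Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.}, 24(3):1563--1588, 1996.

\bibitem[Cuchiero and Teichmann(2020)]{CT20}
C.~Cuchiero and J.~Teichmann. Generalized Feller processes and Markovian lifts of stochastic Volterra processes: the affine case. \emph{J. Evol. Equ.}, 20:1301--1348, 2020.

\bibitem[El~Euch and Rosenbaum(2019)]{EER19}
O.~El~Euch and M.~Rosenbaum. The characteristic function of rough Heston models. \emph{Math. Finance}, 29(1):3--38, 2019.

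\bibitem[Hamaguchi(2023)]{H23}
Y.~Hamaguchi. Weak well-posedness of stochastic Volterra equations with completely monotone kernels and non-degenerate noise. arXiv:2310.16030, 2023.

\bibitem[Jacod and Shiryaev(2003)]{JS03}
J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem[Le~Gall(2016)]{LG16}
J.-F. Le~Gall. \emph{Brownian Motion, Martingales, and Stochastic Calculus}. Springer, 2016.

\bibitem[Pr\"omel and Scheffels(2023)]{PS23}
D.~J. Pr\"omel and D.~Scheffels. On the existence of weak solutions to stochastic Volterra equations. \emph{Electron. Commun. Probab.}, 28, 2023. arXiv:2207.01367.

\bibitem[Protter(1985)]{P85}
P.~Protter. Volterra equations driven by semimartingales. \emph{Ann. Probab.}, 13(2):519--530, 1985.

\bibitem[Protter(2005)]{P05}
P.~Protter. \emph{Stochastic Integration and Differential Equations}. Springer, second edition, 2005.

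\bibitem[Sato(1999)]{S99}
K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem[Skorokhod(1965)]{S65}
A.~V. Skorokhod. \emph{Studies in the Theory of Random Processes}. Addison-Wesley, 1965.

\bibitem[Zhang(2010)]{Z10}
X.~Zhang. Stochastic Volterra equations in Banach spaces and stochastic partial differential equation. \emph{J. Funct. Anal.}, 258(4):1361--1425, 2010.

\end{thebibliography}

\end{document}
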